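\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\TI}{\mathsf{I}}
\newcommand{\cSet}{\mathbf{cSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fib}{\mathsf{Set}^{\mathsf{fib}}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
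\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\Unit}{\mathsf{Unit}}
\newcommand{\Empty}{\mathsf{Empty}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\wroot}{\mathsf{root}}
\newcommand{\wsub}{\mathsf{sub}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\nv}[1]{\lvert #1\rvert}
\newcommand{\bu}{^{\bullet}}

\begin{document}

\title{A cubical nerve of the syntax of HoTT and homotopy canonicity}
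\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short constructive proof that homotopy type theory (HoTT) satisfies homotopy canonicity.
  A Church encoding produces, inside HoTT, a contractible type with two points that can serve as an interval.
  Its powers define a strictly functorial nerve from the syntax to cartesian cubical sets.
  Nerves of types lift paths up to homotopy, and we show that this weak substitute for fibrancy is enough for a gluing argument.
  No completion or replacement of the syntax is needed.
\end{abstract}

\maketitle

\section{Introduction}

The univalence axiom has no computation rule, so a closed Boolean or natural number in Homotopy Type Theory (HoTT) need not evaluate to a canonical form.
\citet{Voevodsky} conjectured that it can nevertheless be identified with one, by a closed term of the identity type.
This property is called homotopy canonicity.

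Canonicity is usually proven by gluing: each type is equipped with a predicate on its closed terms.
To interpret univalence, the predicates must take values in spaces, and the closed terms of a type must form a space whose paths reflect the identifications.
The known difficulty is to make these spaces depend strictly functorially on the syntax \citep{Shulman}.

Two solutions are known to us.
Both first replace the syntax by a weakly equivalent model of HoTT.
\citet{KapulkinSattler} announced a proof using a model of homotopical semisimplicial diagrams.
\citet{Bocquet} uses a strict Rezk completion, a model internal to cubical sets that is obtained by freely adding extension operations.
Most of his paper is spent showing that this model is fibrant and weakly equivalent to the syntax.

We obtain the spaces directly from the syntax.
Fix a universe $\UU_N$ containing all the types that occur in the term under study, and consider
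\[
  \TI \triangleq \Pi(A:\UU_N)(x,y:A)(p:\Id_A(x,y)).\ \Sigma(z:A).\,\Id_A(x,z).
\]
This type is contractible, and it has two evident points, returning $(x,\refl)$ and $(y,p)$.
Any identification $p:\Id_A(x,y)$ gives a function $\lambda i.\,\fst(i(A,x,y,p)):\TI\to A$, whose values at the two points are \emph{judgmentally} $x$ and $y$.
We define the \emph{nerve} $\nv{A}$ of a type $A$ to be the cubical set whose $n$-cubes are the terms of $A$ in $n$ variables of type $\TI$.
Strict functoriality is then just the functoriality of substitution.

There is no reason for $\nv{A}$ to be fibrant, and we do not make it so.
Only the \emph{values} of the predicates have to be fibrant.
The predicates of $\Pi$-types and universes are products indexed by nerves, and such products are fibrant as soon as nerves lift paths up to homotopy.
They do, because $\TI$ is contractible.

The resulting proof is constructive and covers the theory treated by \citet{Bocquet}, including all of its universes and its $W$-types.
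The glued model is the only model of HoTT that we build.
There is no completion, no path or diagram model, and no homotopy theory of models.
We import the univalent universes of cartesian cubical sets and two standard kinds of inductive families in presheaves, and prove the rest.
We do not recover the existence of strict Rezk completions, which is of independent interest.

\subsection*{Related work}

Gluing was first applied to univalence by \citet{Shulman}, who obtained homotopy canonicity for a $1$-truncated theory.
For cubical type theory, where the interval is part of the syntax, canonicity is due to \citet{Huber} and a proof by gluing to \citet{CHS}.
Our glued model has the general form described by \citet{KHS} and \citet{BKS}.
Fibrant predicates over cubical sets of terms appear in \citet{CHS} and \citet{Bocquet}, and our verification of univalence follows the plan of the latter.

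The type $\TI$ is a predicative variant of the impredicative encodings of higher inductive types; see \citet{AFS}.
It is close to the encoded propositional truncation of the Booleans, and \citet{KECA} showed that this truncation is an interval when it computes judgmentally.
The lifting property of nerves is a cubical form of the weak covering homotopy property of \citet{Dold}.
Correcting a weak lift by a second composition is in the spirit of the weak composition structures of \citet{CMS}.
To get strict computation rules we record a cofibration on which an element is canonical, an idea due to \citet{SwanId}; see also \citet{CCHM}.
To our knowledge, the use of an encoded interval to define a nerve of the syntax, and gluing along this non-fibrant nerve, are new.

\subsection*{Outline}

Sections~\ref{sec:background} and~\ref{sec:hott} fix the cubical background and the type theory.
Section~\ref{sec:nerve} defines the nerve and proves its two properties.
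Section~\ref{sec:dold} shows how to form products, trees and induction principles over non-fibrant sets.
Section~\ref{sec:canonicity} assembles the glued model and proves homotopy canonicity.

\section{Background: cartesian cubical sets}\label{sec:background}

Our metatheory is a constructive set theory with a hierarchy of universes, as in \citet{CHS}.
The cartesian cube category $\square$ has objects $[n]$ for $n\geq 0$, and a morphism $[m]\to[n]$ is an $n$-tuple of elements of $\{0,1,i_1,\dots,i_m\}$.
We write $\cSet$ for the category of presheaves over $\square$.

The internal language of $\cSet$ is an extensional type theory with universes $\Set_k$ and indexed $W$-types \citep{MP,GH}.
Its types are called \emph{sets}, and the elements of $\Set_k$ are called \emph{$k$-small}.
A set or element is \emph{global} if it is defined in the empty context.
Internal statements are read proof-relevantly: ``there is'' means that we construct an element.
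An internal lemma therefore provides a global operation, and uniformity in the cube category is automatic.

\subsection{Interval and cofibrations}

The interval $\MI$ is represented by $[1]$ and has endpoints $0\neq 1$.
A \emph{line} in a set $X$ is a map $\MI\to X$.
A \emph{path} $x\sim y$ is a line with values $x$ and $y$ at the endpoints.

We take the set $\Cof$ of \emph{cofibrations} to consist of the decidable sieves.
It is $0$-small, and a cofibration $\alpha$ is determined by its underlying proposition $[\alpha]$.
Cofibrations include $\top$, $\bot$ and $(i=j)$ for $i,j:\MI$.
They are closed under disjunction, under quantification over $\MI$, and under conjunctions $\alpha\wedge\beta$ in which $\beta$ is only defined when $[\alpha]$ holds.

\subsection{Kan operations}

\begin{defi}
  Let $P$ be a family of sets over $\Gamma$.
  A \emph{filling problem} consists of a line $\gamma$ in $\Gamma$, a point $r:\MI$, a cofibration $\alpha$ and a partial section
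  \[ u:(i:\MI)\to[\alpha\vee(i=r)]\to P(\gamma(i)). \]
  It \emph{starts} at the point $(\gamma(r),u(r))$ of the total set of $P$.
  A \emph{solution} is a section $(i:\MI)\to P(\gamma(i))$ extending $u$.

  The family $P$ is \emph{fillable} at a point if every problem starting there has a solution.
  It is a \emph{fibration} if it is fillable at every point.
\end{defi}

This is the Kan operation of \citet{ABCFHL}.
We use their model, whose universes are built by the method of \citet{LOPS}.

\begin{thm}[\citealp{ABCFHL}]\label{thm:model}
  For each $k$ there are a global set $\Fib_k$ and a global $k$-small fibration $\El$ over it, with the following properties.
  \begin{enumerate}
  \item Every global $k$-small fibration over a global set $\Gamma$ is of the form $\El\circ c$ for a global map $c:\Gamma\to\Fib_k$.
  \item $\Fib_k$ is closed under dependent sums, dependent products and sets of paths, and it has a code in $\Fib_{k+1}$.
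  \item For $X:\Fib_k$, the set $(X':\Fib_k)\times(X\simeq X')$ is contractible. \qed
  \end{enumerate}
\end{thm}

Elements of $\Fib_k$ are called \emph{fibrant sets}.
We leave implicit both $\El$ and the maps $\Fib_k\to\Fib_{k+1}$ given by (1).
Contractibility, propositions and equivalences $(\simeq)$ are defined using paths, and their elementary theory \citep{HoTT} holds for fibrant sets.
We write $(\cong)$ for strict isomorphisms.

Any map $P:X\to\Fib_k$ is a fibration, whether or not $X$ is fibrant.
In particular, filling along a path $h:x\sim y$ in $X$ gives an equivalence $\tr_h:P(x)\simeq P(y)$.

An \emph{extension structure} on a set $X$ is an operation $\ext$ that extends every partial element $[\alpha]\to X$ to an element of $X$.

\begin{lem}\label{lem:ext}
  A contractible fibrant set has an extension structure.
  If every fibre of a family has an extension structure, then the family is a fibration, its fibres are contractible, and every path in the base lifts to a path with any prescribed endpoints.
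\end{lem}
\begin{proof}
  To extend a partial element $x$ of a contractible fibrant set, fill from the centre along the partial path to $x$, and take the value at $1$.

  For the second claim, a filling problem $u$ is solved by $i\mapsto\ext(u(i))$.
  A path lifts with endpoints $a$ and $b$ to $i\mapsto\ext[(i=0)\mapsto a,\ (i=1)\mapsto b]$.
  The same formula joins any two points of a fibre, and extending the empty partial element gives a centre.
\end{proof}

\subsection{Free fibrations}

The Booleans will require one fibrant inductive family, without parameters.

\begin{prop}\label{prop:free}
  Let $Y$ be a global $0$-small set with global elements $y_0,y_1$.
  There is a global family $D:Y\to\Fib_0$ with global elements $d_0:D(y_0)$ and $d_1:D(y_1)$, such that the following holds internally.
  For all $P:(y:Y)\to D(y)\to\Fib_l$, $p_0:P(y_0,d_0)$ and $p_1:P(y_1,d_1)$, there is a section $e$ of $P$ with $e(y_0,d_0)=p_0$ and $e(y_1,d_1)=p_1$.
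\end{prop}
\begin{proof}
  Let $D$ be the initial family over $Y$ equipped with two such elements and with solutions to all filling problems.
  It is a $W$-type with reductions.
  Besides $d_0$ and $d_1$, it has a constructor over $\gamma(s)$ for each $(\gamma,r,s,\alpha)$, which takes a partial section $u$ as its argument and reduces to $u(s)$ under $\alpha\vee(s=r)$.
  Such initial families exist constructively in presheaves when the reduction condition is decidable at each stage \citep{SwanW}, as it is here.
  The $n$-cubes are well-founded trees of constructors to which no reduction applies, as for the higher inductive types of \citet{CHM}.

  Suppose first that $P$ is a global fibration and that $p_0,p_1$ are global.
  Then $y\mapsto(d:D(y))\times P(y,d)$ carries the same structure as $D$, and the first projection preserves it.
  Initiality gives the section.
  In general, apply this case to the product of the families $P$ over the global set of all triples $(P,p_0,p_1)$.
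  That product is a fibration, since its filling problems can be solved factor by factor.
\end{proof}

\section{Semantics of HoTT}\label{sec:hott}

We use the variant of HoTT considered by \citet{Bocquet}.
A model is a category with families \citep{Dybjer} with types $\Ty_k(\Gamma)$ of each level $k<\omega$ and the following structure, all stable under substitution.
\begin{itemize}
\item Universes $\UU_k$ of level $k+1$, with isomorphisms $\Tm(\Gamma,\UU_k)\cong\Ty_k(\Gamma)$.
\item Operations $\Lift:\Ty_k(\Gamma)\to\Ty_{k+1}(\Gamma)$, with isomorphisms $\lift$ between the terms of $A$ and of $\Lift(A)$.
\item $\Pi$-types, $\Sigma$-types and a unit type, with their $\beta$- and $\eta$-rules.
\item Identity types, Booleans, an empty type and $W$-types, with dependent eliminators into every level and judgmental computation rules.
\item For $f:\Pi(a:A).B$ and for $A:\UU_k$ respectively, the axioms
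  \begin{align*}
    \funext(f)&:\isContr\bigl(\Sigma(g:\Pi(a:A).B).\,\Pi(a:A).\,\Id(f(a),g(a))\bigr),\\
    \ua(A)&:\isContr\bigl(\Sigma(B:\UU_k)(f:A\to B).\,\isEquiv(f)\bigr).
  \end{align*}
\end{itemize}
Here
\begin{align*}
  \isContr(A)&\triangleq\Sigma(x:A).\,\Pi(y:A).\,\Id(x,y),\\
  \isEquiv(f)&\triangleq\Pi(b:B).\,\isContr(\Sigma(a:A).\,\Id(f(a),b)).
\end{align*}
We usually suppress lifts and the isomorphisms for universes.
The symbols $\Pi$ and $\Sigma$ are reserved for types of HoTT.
Products and sums of sets are written $(x:X)\to P(x)$ and $(x:X)\times P(x)$.

These are the models of a generalized algebraic theory, and the \emph{syntax} $\CS$ is the initial one.
Let $\mathrm{HoTT}_N$ be the subtheory with the types of level at most $N$, and with those operations and equations that involve no higher level.
Thus $\UU_k$ and its univalence axiom are present for $k<N$.
Its initial model $\CS_N$ has a canonical morphism to $\CS$.
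A derivation is finite and mentions finitely many levels, so every closed Boolean of $\CS$ is the image of a closed Boolean of some $\CS_N$.

From now on $N$ is fixed.

\section{The cubical nerve of the syntax}\label{sec:nerve}

\subsection{An interval in HoTT}

Consider the following closed type of level $N+1$ in $\CS$, with its two closed terms:
\begin{align*}
  \TI&\triangleq\Pi(A:\UU_N)(x,y:A)(p:\Id_A(x,y)).\ \Sigma(z:A).\,\Id_A(x,z),\\
  0_\TI&\triangleq\lambda A\,x\,y\,p.\,(x,\refl),\\
  1_\TI&\triangleq\lambda A\,x\,y\,p.\,(y,p).
\end{align*}
It is a product of contractible types, so HoTT proves $\isContr(\TI)$ by function extensionality.

Let $\TI^n$ be the context $(i_1:\TI,\dots,i_n:\TI)$.
Reading $0$ and $1$ as $0_\TI$ and $1_\TI$, a morphism $[m]\to[n]$ of $\square$ is a substitution $\TI^m\to\TI^n$.
This defines a functor $\square\to\CS$.

\begin{defi}
  The \emph{nerve} $\nv{\Gamma}$ of a context $\Gamma$ is the cubical set with $n$-cubes $\CS(\TI^n,\Gamma)$.
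  The cubical set $\Ty_k$ has $n$-cubes $\CS.\Ty_k(\TI^n)$.
  It carries a family $A\mapsto\nv{A}$, whose $n$-cubes over $A\in\CS.\Ty_k(\TI^n)$ are the terms in $\CS.\Tm(\TI^n,A)$.
  In each case $\square$ acts by substitution.
\end{defi}

All these sets are $0$-small, and their $0$-cubes are the closed substitutions, types and terms.
A type $A$ over $\Gamma$ gives a global map $\gamma\mapsto A[\gamma]$ from $\nv{\Gamma}$ to $\Ty_k$.
A term $a$ of $A$ gives a global section $\gamma\mapsto a[\gamma]:\nv{A[\gamma]}$.
These commute strictly with substitution, and
\[ \nv{1}\cong 1,\qquad \nv{\Gamma.A}\cong(\gamma:\nv{\Gamma})\times\nv{A[\gamma]},\qquad \nv{\UU_k}\cong\Ty_k. \]

The parameters of a construction in HoTT form a context, in which a dependent type is a variable $B:A\to\UU_k$.
Hence \emph{every construction in HoTT acts on nerves, and judgmental equalities become strict equalities}.
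We keep the same notation for these actions.
For example, $f:\nv{A\to B}$ can be applied to $a:\nv{A}$, although an arbitrary map $\nv{A}\to\nv{B}$ need not arise in this way.

Finally, an $n$-cube of $\MI$ is one of $0,1,i_1,\dots,i_n$, and so is a term of $\TI$ in context $\TI^n$.
This gives a global map $\iota:\MI\to\nv{\TI}$ with $\iota(0)=0_\TI$ and $\iota(1)=1_\TI$.

\subsection{Paths and weak lifts}

The rest of the proof needs two internal properties of nerves.

\begin{lem}\label{lem:path}
  Let $k\leq N$, $A:\Ty_k$ and $x,y:\nv{A}$.
  Every $p:\nv{\Id_A(x,y)}$ gives a path $\overline{p}:x\sim y$.
  In particular, given an element of $\nv{\isContr(A)}$, any two elements of $\nv{A}$ are joined by a path.
\end{lem}
\begin{proof}
  After lifting $A$ to level $N$, put $\overline{p}(i)\triangleq\fst(\iota(i)(A,x,y,p))$.
  The $\beta$-rules give $\overline{p}(0)=x$ and $\overline{p}(1)=y$.
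\end{proof}

\begin{defi}
  A family $X$ over $\Gamma$ is a \emph{Dold family} if, for every line $\gamma$ in $\Gamma$, every $s:\MI$ and every $x:X(\gamma(s))$, there are a section $\tilde x:(i:\MI)\to X(\gamma(i))$ and a path $h:\tilde x(s)\sim x$ in $X(\gamma(s))$.
  We call $(\tilde x,h)$ a \emph{weak lift} of $x$.
\end{defi}

Like fibrations, Dold families are stable under reindexing.

\begin{lem}\label{lem:dold}
  For $k\leq N$, the family $A\mapsto\nv{A}$ over $\Ty_k$ is a Dold family.
\end{lem}
\begin{proof}
  Since $[n]\times[1]=[n+1]$, an $n$-cube of $\MI\to\Ty_k$ is a type in context $\TI^{n+1}$.
  Abstracting the last variable defines a global map $A\mapsto\hat A$ from $\MI\to\Ty_k$ to $\nv{\TI\to\UU_k}$, and $\hat A(\iota(i))=A(i)$ by the $\beta$-rule.

  Because $\TI$ is contractible, HoTT has a closed term of type
  \[ \Pi(B:\TI\to\UU_k)(j:\TI)(x:B(j)).\ \Sigma(t:\Pi(i:\TI).B(i)).\ \Id(t(j),x). \]
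  Indeed, one defines $t(i)$ by transporting $x$ along an identification of $j$ with $i$, and every identification of $j$ with itself is identified with $\refl$.

  Given a line $A$, a point $s:\MI$ and $x:\nv{A(s)}$, apply this term to $\hat A$, $\iota(s)$ and $x$, obtaining a pair $(t,p)$.
  Then $\tilde x(i)\triangleq t(\iota(i))$ and $h\triangleq\overline{p}$ form a weak lift of $x$.
\end{proof}

\section{Fibrant constructions over non-fibrant sets}\label{sec:dold}

The lemmas of this section are internal to $\cSet$.

\subsection{Products}

Two points of a set are \emph{linked} if they are the values $\ell(r)$ and $\ell(s)$ of some line $\ell$, for some $r,s:\MI$.
We state the next lemma one point at a time, because this form is needed for $W$-types.

\begin{lem}\label{lem:pi}
  Let $X$ be a Dold family over $\Gamma$, and $P$ a family over $(\gamma:\Gamma)\times X(\gamma)$.
  Take $\gamma_0:\Gamma$ and $f:(x:X(\gamma_0))\to P(\gamma_0,x)$.
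  Assume that $P$ is fillable at every point of its total set that is linked to one of the points $(\gamma_0,x,f(x))$.
  Then the family $\gamma\mapsto\bigl((x:X(\gamma))\to P(\gamma,x)\bigr)$ is fillable at $(\gamma_0,f)$.
\end{lem}
\begin{proof}
  Let $(\gamma,r,\alpha,u)$ be a problem starting at $(\gamma_0,f)$.
  Given $s:\MI$ and $x:X(\gamma(s))$, we must construct $g(s,x):P(\gamma(s),x)$ that equals $u(s)(x)$ under $\beta\triangleq\alpha\vee(s=r)$.
  Take a weak lift $(\tilde x,h)$ of $x$.

  First fill along $i\mapsto(\gamma(i),\tilde x(i))$, with the partial section
  \[ [\alpha\vee(i=r)\mapsto u(i)(\tilde x(i))]. \]
  This problem starts at $f(\tilde x(r))$, so it has a solution $v$.

  Then fill along $j\mapsto(\gamma(s),h(j))$, with the partial section
  \[ [\beta\mapsto u(s)(h(j)),\ (j=0)\mapsto v(s)]. \]
  The two clauses agree, because $v(s)=u(s)(\tilde x(s))$ under $\beta$.
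  This problem starts at $v(s)$, which is linked to $f(\tilde x(r))$ by $v$, so it has a solution $w$.
  Put $g(s,x)\triangleq w(1)$.
\end{proof}

\begin{cor}\label{cor:pi}
  For $k\leq N$ and any $l$, there is a global operation sending $A:\Ty_k$ and $P:\nv{A}\to\Fib_l$ to a code in $\Fib_l$ for the set $(a:\nv{A})\to P(a)$.
\end{cor}
\begin{proof}
  By Lemmas~\ref{lem:dold} and~\ref{lem:pi}, these sets form a global $l$-small fibration over the set of pairs $(A,P)$.
  Apply Theorem~\ref{thm:model}(1).
\end{proof}

Paths in a product are computed pointwise.
So a product of contractible sets, or of propositions, is again one, whatever the index set.

\subsection{Trees}

\begin{lem}\label{lem:sigma}
  If $X$ is a Dold family over $\Gamma$ and $P$ is a fibration over its total set, then $\gamma\mapsto(x:X(\gamma))\times P(\gamma,x)$ is a Dold family.
\end{lem}
\begin{proof}
  Given $(x,p)$ over $\gamma(s)$, take a weak lift $(\tilde x,h)$ of $x$.
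  Filling gives a section $q$ of $P$ along $h$ with $q(1)=p$, and then a section $\tilde p$ along $\tilde x$ with $\tilde p(s)=q(0)$.
  The section $(\tilde x,\tilde p)$ and the path $(h,q)$ form a weak lift.
\end{proof}

\begin{lem}\label{lem:tree}
  Let $C$ be a fibration over $Y$, let $X$ be a Dold family over $(y:Y)\times C(y)$, and let $\nu$ be a map from the total set of $X$ to $Y$.
  Let $T$ be the family over $Y$ inductively generated by
  \[ \node:(c:C(y))\to\bigl((x:X(y,c))\to T(\nu(y,c,x))\bigr)\to T(y). \]
  Then $T$ is a fibration.
\end{lem}
\begin{proof}
  We work in the total set of $T$.
  The \emph{children} of $(y,\node(c,f))$ are the points $(\nu(y,c,x),f(x))$.
  Call two points \emph{connected} if they are joined by a finite chain of links.
  Call a point \emph{good} if $T$ is fillable at every point connected to it.
  A point connected to a good point is good.

  (a) \emph{If $e$ and $e'$ are connected, then each child of $e'$ is connected to a child of $e$.}
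  It suffices to treat one link, with $\ell(r)=e$ and $\ell(s)=e'$.
  As $\node$ is a bijection, we can write $\ell(i)=(y(i),\node(c(i),f(i)))$.
  Given $x:X(y(s),c(s))$, take a weak lift $(\tilde x,h)$.
  The children of $\ell(i)$ at $\tilde x(i)$ form a line, and so do the children of $e'$ at $h(j)$.
  These two lines connect the child of $e$ at $\tilde x(r)$ to the child of $e'$ at $x$.

  (b) \emph{If all children of $e'$ are good, then $T$ is fillable at $e'$.}
  Write a problem starting at $e'$, along a line $y$, as $u=\node(u_1,u_2)$.
  Solve $u_1$ in $C$, obtaining a section $c$.
  Then $u_2$ is a problem along $i\mapsto(y(i),c(i))$ for the product over $X$ of the family $T\circ\nu$.
  Since the children of $e'$ are good, Lemma~\ref{lem:pi} gives a solution $g$.
  The section $i\mapsto\node(c(i),g(i))$ solves $u$.

  We now show by induction that every point $e$ is good.
  Assume that its children are good, and let $e'$ be connected to $e$.
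  The children of $e'$ are good by (a), so $T$ is fillable at $e'$ by (b).
\end{proof}

\subsection{Strict induction principles}

For elements $y,y'$ of a $k$-small set, define
\[ \Mark(y,y')\triangleq\{\alpha:\Cof\mid[\alpha]\to y=y'\}. \]
This set has an extension structure: a partial element $\beta$, defined under $\alpha$, extends to $\alpha\wedge\beta$.
By Lemma~\ref{lem:ext} and Theorem~\ref{thm:model}(1), we may regard $\Mark$ as a global operation with contractible values in $\Fib_k$.

\begin{lem}\label{lem:strict}
  Let $m:X\to Y$ and $\rho:Y\to X$ be maps of sets with $\rho\circ m=\mathrm{id}$, and let $h_y:m\rho(y)\sim y$ be a family of paths.
  Put $M(y)\triangleq\Mark(m\rho(y),y)$, so that $\top:M(m(x))$ for all $x$.
  For any
  \[ P:(y:Y)\to M(y)\to\Fib_l \qquad\text{and}\qquad d:(x:X)\to P(m(x),\top), \]
  there is a section $e$ of $P$ with $e(m(x),\top)=d(x)$ for all $x$.
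\end{lem}
\begin{proof}
  By Lemma~\ref{lem:ext}, $h_y$ lifts to a path from $(m\rho(y),\top)$ to $(y,\alpha)$, for each $\alpha:M(y)$.
  Transport along it is an equivalence $\tau_{y,\alpha}:P(m\rho(y),\top)\simeq P(y,\alpha)$.
  Put
  \[ e'(y,\alpha)\triangleq\tau_{y,\alpha}\bigl(\tau_{m\rho(y),\top}^{-1}(d(\rho(y)))\bigr). \]
  At $(m(x),\top)$ an equivalence is composed with its own inverse, so we have paths $\varepsilon_x:e'(m(x),\top)\sim d(x)$.

  Under $\alpha$ we have $(y,\alpha)=(m\rho(y),\top)$.
  Hence
  \[ [\alpha\mapsto\varepsilon_{\rho(y)}(j),\ (j=0)\mapsto e'(y,\alpha)] \]
  is a filling problem in the fibrant set $P(y,\alpha)$.
  Let $e(y,\alpha)$ be the value of its solution at $j=1$.
  Then $e(m(x),\top)=\varepsilon_x(1)=d(x)$.
\end{proof}

\section{Homotopy canonicity}\label{sec:canonicity}

\begin{thm}[Homotopy canonicity]\label{thm:main}
  For each $b\in\CS.\Tm(1,\Bool)$, the set
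  \[ G(b)\triangleq\CS.\Tm(1,\Id(b,\true))+\CS.\Tm(1,\Id(b,\false)) \]
  is inhabited.
\end{thm}

\subsection{The canonicity model}

We define a model of $\mathrm{HoTT}_N$ displayed over $\CS_N$.
The nerve of a context or type of $\CS_N$ means the nerve of its image in $\CS$.
All its types have level at most $N$, so Lemmas~\ref{lem:path} and~\ref{lem:dold} and Corollary~\ref{cor:pi} apply to them.

\begin{construction}
  The displayed contexts, substitutions, types and terms over $\Gamma$, over $f:\Delta\to\Gamma$, over $A\in\Ty_k(\Gamma)$ and over $a\in\Tm(\Gamma,A)$ are the global elements
  \begin{align*}
    \Gamma\bu&:\nv{\Gamma}\to\Set_N,\\
    f\bu&:(\delta:\nv{\Delta})\to\Delta\bu(\delta)\to\Gamma\bu(f\circ\delta),\\
    A\bu&:(\gamma:\nv{\Gamma})\to\Gamma\bu(\gamma)\to\nv{A[\gamma]}\to\Fib_k,\\
    a\bu&:(\gamma:\nv{\Gamma})\to(\gamma\bu:\Gamma\bu(\gamma))\to A\bu(\gamma,\gamma\bu,a[\gamma]).
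  \end{align*}
  Substitution is composition of functions.
  The empty context carries the singleton family, and
  \[ (\Gamma.A)\bu(\gamma,a)\triangleq(\gamma\bu:\Gamma\bu(\gamma))\times A\bu(\gamma,\gamma\bu,a). \]
  The laws of a category with families hold because they hold for sets and functions.
\end{construction}

We describe the remaining structure at a single point $(\gamma,\gamma\bu)$, which we omit from the notation.
A type is then an element $A:\Ty_k$ with a \emph{predicate} $A\bu:\nv{A}\to\Fib_k$.
A dependent type is an element $B:\nv{A\to\UU_k}$ with predicates $B\bu(a,a\bu):\nv{B(a)}\to\Fib_k$.
Each construction below is a global operation on such data, to be applied at every $(\gamma,\gamma\bu)$.
It therefore commutes strictly with substitution.

Eliminators are all handled in one way.
Given a syntactic motive $C$, syntactic methods and predicates $C\bu$, we must find a section of
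\[ P(z,z\bu)\triangleq C\bu(z,z\bu,\elim(z)), \]
where $\elim$ is the syntactic eliminator for these data.
The computation rules of $\elim$ hold strictly on nerves, so the displayed methods are exactly methods for $P$.
It thus suffices to prove an induction principle, with strict computation rules, for an arbitrary family $P$ of fibrant sets.

\subsubsection{Pi-types and Sigma-types}

We put
\begin{align*}
  \Pi\bu(f)&\triangleq(a:\nv{A})\to(a\bu:A\bu(a))\to B\bu(a,a\bu,f(a)),\\
  \Sigma\bu(z)&\triangleq(a\bu:A\bu(\fst(z)))\times B\bu(\fst(z),a\bu,\snd(z)).
\end{align*}
These are fibrant by Corollary~\ref{cor:pi} and Theorem~\ref{thm:model}(2).
Abstraction, application, pairing and projections are those of sets, and satisfy the $\beta$- and $\eta$-rules.

\subsubsection{Universes}

For $k<N$ we put
\[ \UU_k\bu(A)\triangleq(\nv{A}\to\Fib_k), \]
which lies in $\Fib_{k+1}$ by Corollary~\ref{cor:pi}.
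Displayed terms of $\UU_k$ are then the same as displayed types of level $k$.
The predicate of $\Lift(A)$ is $A\bu\circ\lift^{-1}$, viewed in $\Fib_{k+1}$.

\subsubsection{Unit, empty and Boolean types}

The predicates of $\Unit$ and $\Empty$ are constantly the singleton and the empty set.
Both are fibrant, the second because a filling problem supplies an element.
Their rules are immediate.

We obtain $\Bool\bu$, $\true\bu$, $\false\bu$ and their induction principle from Proposition~\ref{prop:free}, applied to $\nv{\Bool}$ with the elements $\true$ and $\false$.

\subsubsection{Identity types}

Fix $x:\nv{A}$.
For $p:\nv{\Id_A(x,y)}$, Lemma~\ref{lem:path} gives an equivalence
\[ p_*\triangleq\tr_{\overline{p}}\circ\tr_{\overline{\refl}}^{-1}:A\bu(x)\simeq A\bu(y). \]
For $x\bu:A\bu(x)$ we have a path $\varepsilon:\refl_*(x\bu)\sim x\bu$.
Consider the $k$-small set
\[ Y\triangleq(y:\nv{A})\times(p:\nv{\Id_A(x,y)})\times(y\bu:A\bu(y))\times(p_*(x\bu)\sim y\bu) \]
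and its point $o\triangleq(x,\refl,x\bu,\varepsilon)$.

There is a path from $o$ to every point of $Y$.
Indeed, the first two components range over the nerve of the contractible type $\Sigma(y:A).\Id_A(x,y)$, where Lemma~\ref{lem:path} provides a path.
The last two components range over a contractible fibrant set, so this path lifts by Lemma~\ref{lem:ext}.

We define
\begin{align*}
  \Id\bu(x\bu,y\bu,p)&\triangleq(q:p_*(x\bu)\sim y\bu)\times\Mark(o,(y,p,y\bu,q)),\\
  \refl\bu&\triangleq(\varepsilon,\top).
\end{align*}
Lemma~\ref{lem:strict}, for the map $1\to Y$ selecting $o$, is precisely path induction based at $(x,x\bu)$ with its strict computation rule.
Since $\Mark$ is contractible, we also have
\begin{equation}\label{eq:id}
  \Id\bu(x\bu,y\bu,p)\simeq(p_*(x\bu)\sim y\bu).
\end{equation}

\subsubsection{$W$-types}

Write $W$ for $W(A,B)$.
Its eliminator defines functions $\wroot$ and $\wsub$ with
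\[ \wroot(\wsup(a,f))=a,\qquad\wsub(\wsup(a,f))=f \]
judgmentally, and an identification of $\wsup(\wroot(w),\wsub(w))$ with $w$.
By Lemma~\ref{lem:path}, the hypotheses of Lemma~\ref{lem:strict} hold for
\[ m\triangleq\wsup:(a:\nv{A})\times\nv{B(a)\to W}\to\nv{W},\qquad\rho\triangleq(\wroot,\wsub). \]
Let $M(w)$ be as in that lemma.
For $a\bu:A\bu(\wroot(w))$, put
\[ X(w,a\bu)\triangleq(b:\nv{B(\wroot(w))})\times B\bu(\wroot(w),a\bu,b). \]
Let $W\bu$ be the $k$-small family over $\nv{W}$ inductively generated by elements
\[ \node(\alpha,a\bu,f\bu):W\bu(w), \]
where $\alpha:M(w)$, $a\bu:A\bu(\wroot(w))$ and $f\bu:((b,b\bu):X(w,a\bu))\to W\bu(\wsub(w)(b))$.

Now regard $W\bu$ as a family over the global set of all tuples $(A,B,A\bu,B\bu,w)$.
It is inductively generated as in Lemma~\ref{lem:tree}, with a map $\nu$ that only changes $w$.
The pairs $(\alpha,a\bu)$ form a fibration, and $X$ is a Dold family by Lemmas~\ref{lem:dold} and~\ref{lem:sigma}.
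So $W\bu$ is a global fibration, and Theorem~\ref{thm:model}(1) gives its code in $\Fib_k$.

The displayed constructor over $\wsup(a,f)$ is $\wsup\bu(a\bu,f\bu)\triangleq\node(\top,a\bu,f\bu)$.
For induction, let $P(w,w\bu)$ be a family of fibrant sets and put
\begin{align*}
  P'(w,\alpha)\triangleq{}&\forall a\bu\,f\bu\to\bigl(\forall b\,b\bu\to P(\wsub(w)(b),f\bu(b,b\bu))\bigr)\\
  &\to P(w,\node(\alpha,a\bu,f\bu)).
\end{align*}
This is built from products over nerves and fibrant sets, so it is fibrant.
A method for $P$ is exactly a family $d(a,f):P'(\wsup(a,f),\top)$.
Lemma~\ref{lem:strict} extends $d$ to a section $\step$ of $P'$.
Define a section $e$ of $P$ by recursion:
\[ e(w,\node(\alpha,a\bu,f\bu))\triangleq\step\bigl(w,\alpha,a\bu,f\bu,\lambda b\,b\bu.\,e(\wsub(w)(b),f\bu(b,b\bu))\bigr). \]
The computation rule holds strictly, because $\step(\wsup(a,f),\top)=d(a,f)$.

\subsubsection{Function extensionality and univalence}

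The definitions above determine the predicates $\isContr\bu$ and $\isEquiv\bu$ of the types $\isContr(A)$ and $\isEquiv(f)$.

\begin{lem}\label{lem:contr}
  For $c:\nv{\isContr(A)}$, the set $\isContr\bu(c)$ is a proposition.
  It has an element if and only if $A\bu(y)$ is contractible for all $y:\nv{A}$.
\end{lem}
\begin{proof}
  Write $c=(x,H)$.
  By~\eqref{eq:id},
  \[ \isContr\bu(c)\simeq(x\bu:A\bu(x))\times\bigl((y:\nv{A})\to(y\bu:A\bu(y))\to H(y)_*(x\bu)\sim y\bu\bigr). \]
  Given an element of this set, each $A\bu(y)$ is contractible with centre $H(y)_*(x\bu)$.
  If each $A\bu(y)$ is contractible, then so is the whole set.
  In particular it is contractible as soon as it has an element, so it is a proposition.
\end{proof}

\begin{lem}\label{lem:equiv}
  Take $f:\nv{A\to B}$ with maps $f\bu_a:A\bu(a)\to B\bu(f(a))$, and $e:\nv{\isEquiv(f)}$.
  Then
  \[ \isEquiv\bu(f\bu,e)\simeq\bigl((a:\nv{A})\to\isEquiv(f\bu_a)\bigr). \]
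\end{lem}
\begin{proof}
  Both sides are propositions, the left one by Lemma~\ref{lem:contr}, so it suffices to show that each implies the other.
  By Lemma~\ref{lem:contr} and~\eqref{eq:id}, the left side holds if and only if
  \[ (a\bu:A\bu(a))\times\bigl(p_*(f\bu_a(a\bu))\sim b\bu\bigr) \]
  is contractible for all $b$, $b\bu$, $a$ and $p:\nv{\Id(f(a),b)}$.
  This says that every composite $p_*\circ f\bu_a$ is an equivalence.
  Each $p_*$ is an equivalence, and we may take $p=\refl$.
  So the condition holds if and only if every $f\bu_a$ is an equivalence.
\end{proof}

Both axioms have a type of the form $\isContr(Z)$.
By Lemma~\ref{lem:contr}, to interpret them it suffices to show that $Z\bu(z)$ is contractible for every $z:\nv{Z}$.

For $\funext(f)$, the set $Z\bu(g,H)$ is isomorphic to
\[ (a:\nv{A})\to(a\bu:A\bu(a))\to(b\bu:B\bu(a,a\bu,g(a)))\times\Id\bu(f\bu(a,a\bu),b\bu,H(a)). \]
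By~\eqref{eq:id}, this is a product of contractible sets.

For $\ua(A)$ with $A$ of level $k<N$, the type $Z$ is contractible and has level at most $N$.
Any two points of $\nv{Z}$ are therefore joined by a path, and $Z\bu$ takes equivalent values at them.
So it suffices to consider the identity equivalence $z=(A,\lambda a.a,e)$.
Lemma~\ref{lem:equiv} gives
\begin{align*}
  Z\bu(z)&\simeq(B\bu:\nv{A}\to\Fib_k)\times(f\bu:\forall a\to A\bu(a)\to B\bu(a))\times(\forall a\to\isEquiv(f\bu_a))\\
  &\cong(a:\nv{A})\to(X:\Fib_k)\times(A\bu(a)\simeq X),
\end{align*}
which is contractible by Theorem~\ref{thm:model}(3).

This completes the displayed model.

\subsection{Homotopy canonicity}

It remains to read off an identification from the predicate $\Bool\bu$.

\begin{lem}\label{lem:extract}
  For each closed Boolean $b$ of $\CS$, a global element of $\Bool\bu(b)$ determines an element of $G(b)$.
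\end{lem}
\begin{proof}
  We argue externally.
  Define a family $Q$ over $\nv{\Bool}$ as follows.
  An $n$-cube of $Q$ over $t\in\CS.\Tm(\TI^n,\Bool)$ is a choice of an element of $G(t[v])$ for each vertex $v:[0]\to[n]$.
  For any map of cubical sets $Z\to\nv{\Bool}$, a section of $Q$ over $Z$ is then the same as an arbitrary choice of its values on the $0$-cubes of $Z$.

  To make $Q$ a fibration, it therefore suffices to treat a $0$-cube of the set of filling problems $(\gamma,r,\alpha,u)$ with a target point $s$.
  Here $\gamma$ is a Boolean in context $\TI$, the points $r$ and $s$ are endpoints, and we can decide whether $\alpha\vee(s=r)$ holds.
  If it does, we return $u(s)$, as the boundary condition requires.
  If not, the contractibility of $\TI$ gives a closed identification of $\gamma[s]$ with $\gamma[r]$.
  Composing it with $u(r)\in G(\gamma[r])$ gives an element of $G(\gamma[s])$.

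  Thus $Q$ has a code $\nv{\Bool}\to\Fib_0$.
  Reflexivity gives global elements of $Q(\true)$ and $Q(\false)$.
  The induction principle of $\Bool\bu$ now yields a global map $\forall t\to\Bool\bu(t)\to Q(t)$, which we evaluate on $0$-cubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $N$ such that $b$ is the image of a closed Boolean of $\CS_N$, and form the displayed model for this $N$.
  Since $\CS_N$ is initial, the displayed model has a section.
  Its value at that Boolean is a global element of $\Bool\bu(b)$.
  Lemma~\ref{lem:extract} turns it into an element of $G(b)$.
\end{proof}

The argument uses neither excluded middle nor choice, and it does not assume that judgmental equality is decidable.
It constructs the identification from $N$ and a term of $\CS_N$, both of which can be read off a derivation of $b$.

\begin{rem}
  The proof also applies if the theory has a primitive type of natural numbers.
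  In Proposition~\ref{prop:free}, replace the two generators by a generator over zero and an operation over the successor.
  In Lemma~\ref{lem:extract}, let $G(t)$ be the set of pairs of a numeral and a closed identification of $t$ with it.
  The family $Q$ is closed under zero and successor, vertex by vertex.
  Hence every closed natural number is identified with a numeral.
\end{rem}

\begin{rem}
  The formulation of the axioms is not important.
  Suppose that they are replaced by equivalent ones whose types are provably propositions, for instance that $\mathsf{happly}$ is an equivalence.
  A closed Boolean of the new theory has the form $b(\vec a)$, where $\vec a$ are finitely many of the new axioms and $b$ is a term using no axioms.
  Substitute for $\vec a$ proofs in our theory, apply Theorem~\ref{thm:main}, and translate the resulting identification back.
  The translated proofs are identified with $\vec a$, so $b(\vec a)$ is identified with $\true$ or with $\false$.
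\end{rem}

\section{Future work}

We have not treated higher inductive types.
Lemmas~\ref{lem:path} and~\ref{lem:dold} remain valid when they are added to the theory, so the task would be to construct their predicates.

The interval $\TI$ depends on the bound $N$.
This is harmless for statements about one term at a time.
For other applications it may be useful to have a single nerve for all levels, and to compare its fibrant replacement with the closed terms of the strict Rezk completion.

\end{document}
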